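\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tw}{tw}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}

\title{The switching cost of memoryless worker--task assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A memoryless assignment distributes $w$ workers over a multiset of $w$ tasks from $\{1,\ldots,t\}$ by a rule that depends only on the multiset. Its switching cost is the largest number of workers that move when one task is replaced by another. Determining the optimal switching cost $s(w,t)$ is a problem that goes back to Su, Su, Dornhaus, and Lynch and to Su and Wein. Berger, Kuszmaul, Polak, Tidor, and Wein proved that $s(w,t)=O(\log w\log(wt))$.

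We show that $s(w,t)=\Theta(\log w)$ when $2w\le t\le w^{O(1)}$. For all larger $t$ we determine $s(w,t)$ up to a factor $O(\log^*t)$, by proving that $s(w,t)=O(\log w\log^*t)$. Our lower bound also gives the optimal order $\log(1/\ve)$ for history-independent storage allocation at load $1-\ve$, sharpening a theorem of Kuszmaul.

The lower bound comes from cutting one random monotone path into blocks of every length. The upper bound combines a sorting network with a stepping-up lemma that handles arbitrary $\delta$-sequences at an additive cost.
\end{abstract}

\section{Introduction}\label{sec:intro}

In 2017, motivated by the division of labor in ant colonies, Su, Su, Dornhaus, and Lynch~\cite{SSDL} considered workers that must meet a changing demand without remembering the past. The question has a purely combinatorial form. An \emph{assignment} is a function $\phi$ that takes a multiset $T$ of $w$ tasks from $[t]=\{1,\ldots,t\}$ and lists its elements in some order,
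\[
    \phi(T)=(\phi_1(T),\ldots,\phi_w(T)).
\]
We regard $\phi_i(T)$ as the task of worker $i$. Two multisets are \emph{adjacent} if one is obtained from the other by replacing a single element. The \emph{switching cost} of $\phi$ is the maximum, over adjacent $T$ and $T'$, of the number of workers $i$ with $\phi_i(T)\ne\phi_i(T')$. Let $s(w,t)$ be the least possible switching cost.

Listing the tasks in increasing order shows that $s(w,t)\le\min\{w,t-1\}$. The problem of determining $s(w,t)$ was taken up by Su and Wein~\cite{SW}, who proved the lower bounds $3$ and $4$ for suitable parameters. Berger, Kuszmaul, Polak, Tidor, and Wein~\cite{BKPTW} then obtained the first polylogarithmic upper bound, and used Ramsey's theorem to show that some dependence on $t$ is unavoidable.

\begin{theorem}[Berger--Kuszmaul--Polak--Tidor--Wein~\cite{BKPTW}]\label{thm:BKPTW}
We have $s(w,t)=O(\log w\log(wt))$. Moreover, for every $w$ there is a $t$ with $s(w,t)=w$.
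\end{theorem}

Kuszmaul~\cite{Kuszmaul} later proved, for sufficiently large $t$, a lower bound of order $\log w$ up to doubly logarithmic factors. These results leave two gaps. For polynomially many tasks, the bounds are roughly $\log w$ and $\log^2w$. For very many tasks, the upper bound grows like $\log t$, while the Ramsey argument gives only $\log^*t$.

Our main result closes the first gap and replaces $\log t$ by $\log^*t$ in the second.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ for which the following hold.
\begin{itemize}
\item[\rm(i)] For all $w\ge2$ and $t\ge2w$,
\[
    s(w,t)\ge c\bigl(\log w+\min\{w,\log^*t\}\bigr).
\]
\item[\rm(ii)] For all $w,t\ge2$, with $\kappa=\max\{2,\log t/\log w\}$,
\[
    s(w,t)\le C\log w\cdot\log^*\kappa.
\]
\end{itemize}
In particular, for every fixed $K$ we have $s(w,t)=\Theta(\log w)$ whenever $2w\le t\le w^K$.
\end{theorem}

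For superpolynomial $t$ the two bounds need not match, but their ratio is $O(\log^*\kappa)$. Part~(ii) shows that a large switching cost requires a tower-type number of tasks. If $s\le w\le s^{O(1)}$, then the least $t$ with $s(w,t)\ge s$ is a tower of twos whose height lies between $\Omega(s/\log s)$ and $O(s)$. Theorem~\ref{thm:BKPTW} gives only an exponential lower bound on this $t$.

The $\log w$ term in part~(i) is an average-case bound, and its proof tolerates idle workers. It therefore applies to \emph{strongly history-independent storage allocation}, in which a set of keys is placed in an array by a rule depending only on the set and on random bits fixed in advance. At load $1-\ve$, an update can be performed with expected cost $O(1+\log(1/\ve))$, and Kuszmaul proved a lower bound $\widetilde\Omega(\log(1/\ve))$; see~\cite{BKPTW,Kuszmaul}. We remove the lower-order loss.

\begin{corollary}\label{cor:storage}
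Let $n/2\le w<n$, $\ve=1-w/n$, and $t\ge3n^2$. Consider any random rule that places the elements of each $w$-subset of $[t]$ in distinct cells of an array of length $n$. There are two adjacent sets whose arrays differ in at least $\frac3{256}\ln\frac1{8\ve}$ cells in expectation.
\end{corollary}

\subsection{High-level overview}

Our approach has parallels with the work of Choi, Lee, and Tran~\cite{CLT} on color-avoiding Ramsey numbers of monotone paths. Their upper bound groups consecutive vertices into blocks and treats each block as one vertex. Their lower bound is a stepping-up construction that remains useful when the $\delta$-sequence is not monotone. It splits the sequence into classes and hands each class to a construction one level down. For us the roles are exchanged: blocks give the lower bound, and stepping up gives the upper bound.

For the lower bound, order the tasks at random and slide a window of length $w$ along them. The successive windows are the edges of a monotone path. Group the tasks into blocks of length $m$ and consider three windows, each shifted by one block from the previous one. The third window is a symmetric function of its last two blocks. From this we deduce that $\Omega(m)$ workers move during \emph{both} shifts, and so hold a task for fewer than $2m$ steps. This happens on the same path for every block length at once. Summing over $m$ produces a harmonic series.

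For the upper bound, we repeatedly give the current tasks new names from a smaller set. We require that adding a task adds exactly one name and renames few old tasks. The costs of such steps add under composition. The layers of a sorting network are steps of this kind, and they already give $s(w,t)=O(\log(wt))$.

To remove the factor $\log t$, we name a task by the $\delta$-value between it and its predecessor. This works when the $\delta$-sequence is monotone, but in general the values repeat. We therefore split the sequence into classes and apply the construction again inside each class. In~\cite{CLT} the classes are residue classes, supplied by a finite Morse--Hedlund theorem. Here they are the level sets of $\delta$, and that theorem is not needed. Each class contains at most half of the tasks, and an insertion enlarges only one class. As a result, at a cost of $\log w$, we replace $\log t/\log w$ by roughly its logarithm.

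\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and records a basic fact about $\delta$-sequences. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:storage}. Section~\ref{sec:relabel} introduces relabelings, Section~\ref{sec:step} contains the stepping-up lemma, and Section~\ref{sec:upper} combines them to prove Theorem~\ref{thm:main}(ii). The last section lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\log$ for the binary logarithm and $\log^*x$ for the number of times it must be applied to $x$ to reach a value at most $1$. The tower function is given by $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$. The family of subsets of $I$ with at most $d$ elements is denoted by $\binom I{\le d}$.

For $v_1<\cdots<v_{n+a-1}$, the sets $\{v_j,\ldots,v_{j+a-1}\}$ with $j\in[n]$ form an $a$-uniform \emph{monotone path of length $n$}. Consecutive edges of such a path are adjacent.

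\subsection{The classical \texorpdfstring{$\delta$}{delta}-sequence}

We use the setting of the Erd\H{o}s--Hajnal stepping-up lemma~\cite{EHR}. Let $I$ be a finite set of integers. For distinct $x,y\in\{0,1\}^I$, let $\delta(x,y)$ be the largest coordinate in which they differ, and write $x<y$ if $x$ has a $0$ in that coordinate. This is a linear order.

Let $S\subseteq\{0,1\}^I$ be nonempty. For $x\in S\setminus\{\min S\}$, let $x^-$ be the predecessor of $x$ in $S$. The values $\delta(x^-,x)$ form the \emph{$\delta$-sequence} of $S$. For $i\in I$, put
\[
    I_i=\{j\in I:j>i\},
    \qquad
    S_i=\bigl\{x\in S\setminus\{\min S\}:\delta(x^-,x)=i\bigr\}.
\]
Let $B_i(S)$ be the set of all $p\in\{0,1\}^{I_i}$ for which $S$ contains both an extension of $p$ with a $0$ in coordinate $i$ and an extension of $p$ with a $1$ there. Clearly $S\subseteq S'$ implies $B_i(S)\subseteq B_i(S')$.

The next statement is a form of the unique maximum property of $\delta$-sequences.

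\begin{proposition}\label{prop:classes}
Restriction to $I_i$ is a bijection from $S_i$ to $B_i(S)$. Moreover,
\[
    |B_i(S)|\le |S|/2
    \qquad\text{and}\qquad
    \sum_{i\in I}|B_i(S)|=|S|-1.
\]
\end{proposition}

\begin{proof}
Fix $p\in\{0,1\}^{I_i}$. The extensions of $p$ in $S$ form an interval of $S$, in which those with a $0$ in coordinate $i$ come before those with a $1$. An element $x$ of this interval lies in $S_i$ exactly when $x^-$ is also in the interval and coordinate $i$ changes between $x^-$ and $x$. There is one such $x$ if $p\in B_i(S)$, and none otherwise. This proves the bijection.

Each member of $B_i(S)$ has at least two extensions in $S$, which gives the inequality. The equality holds because the sets $S_i$ partition $S\setminus\{\min S\}$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

In this section we only use sets of distinct tasks. An \emph{assignment with $u$ spare workers} gives each $w$-set $W\subseteq[t]$ a vector $\phi(W)\in(W\cup\{\bot\})^{w+u}$ in which every element of $W$ occurs exactly once. The symbol $\bot$ marks an idle worker.

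\begin{theorem}\label{thm:average}
Let $t>w\ge2$, let $\phi$ be an assignment with $u\ge0$ spare workers, and put
\[
    M=\Bigl\lfloor\min\bigl\{w/2,\sqrt{(t-w)/8}\bigr\}\Bigr\rfloor.
\]
If $(W,W')$ is a uniformly random pair of adjacent $w$-subsets of $[t]$, then
\[
    \E\,\bigl|\{i:\phi_i(W)\ne\phi_i(W')\}\bigr|
    \ge\frac3{128}\sum_{u<m\le M}\frac{m-u}{m^2}.
\]
\end{theorem}

\begin{proof}
Let $x_1,\ldots,x_t$ be a uniformly random ordering of $[t]$, with indices taken modulo $t$, and let $W_j=\{x_{j+1},\ldots,x_{j+w}\}$. Then $(W_0,W_1)$ is a uniformly random adjacent pair, and the law of the sequence $(W_j)$ is invariant under shifting $j$.

\begin{claim}\label{clm:blocks}
For every integer $m$ with $u<m\le M$,
\[
    \sum_{i=1}^{w+u}
    \Pr\bigl[\phi_i(W_0)\ne\phi_i(W_m)\text{ and }\phi_i(W_m)\ne\phi_i(W_{2m})\bigr]
    \ge\frac3{64}(m-u).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:blocks}]
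Note that $2m\le w$ and $w+2m\le t$. Condition on $x_{m+1},\ldots,x_w$, and put
\[
    R=\{x_{m+1},\ldots,x_w\},\qquad
    D=\{x_{m+1},\ldots,x_{2m}\}\subseteq R,\qquad
    Y=[t]\setminus R.
\]
We have $|Y|\ge t-w\ge8m^2$. The three blocks
\[
    A_0=\{x_1,\ldots,x_m\},\quad
    A_1=\{x_{w+1},\ldots,x_{w+m}\},\quad
    A_2=\{x_{w+m+1},\ldots,x_{w+2m}\}
\]
form a uniformly random triple of pairwise disjoint $m$-subsets of $Y$, and
\[
    W_0=R\cup A_0,\qquad W_m=R\cup A_1,\qquad
    W_{2m}=(R\setminus D)\cup A_1\cup A_2.
\]
For $m$-sets $A,A'\subseteq Y$ define $g_i(A)=\phi_i(R\cup A)$ and, if they are disjoint,
\[
    h_i(A,A')=\phi_i\bigl((R\setminus D)\cup A\cup A'\bigr).
\]
The function $h_i$ is symmetric in its two arguments.

Call worker $i$ \emph{settled} if, for a uniformly random $m$-set $A\subseteq Y$, some value of $g_i(A)$ has probability greater than $1/2$. We count the settled workers according to this value.
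\begin{itemize}
\item A task in $R$ always has exactly one worker, so it accounts for at most one settled worker.
\item A task in $Y$ is present with probability $m/|Y|\le1/2$, so it accounts for none.
\item Exactly $u$ workers are idle, so $\bot$ accounts for at most $2u$ settled workers.
\end{itemize}
Hence at least $(w+u)-(w-m)-2u=m-u$ workers are not settled. Fix such a worker $i$.

Let $E_0,E_1,E_2$ be \emph{independent} uniformly random $m$-subsets of $Y$. Since $i$ is not settled, $g_i(E_1)\ne g_i(E_2)$ with probability at least $1/2$. The sets $E_1$ and $E_2$ meet with probability at most $m^2/|Y|\le1/8$. So with probability at least $3/8$ they are disjoint and $h_i(E_1,E_2)$ differs from at least one of $g_i(E_1)$ and $g_i(E_2)$. By symmetry,
\begin{equation}\label{eq:forward}
    \Pr\bigl[E_1\cap E_2=\emptyset\text{ and }h_i(E_1,E_2)\ne g_i(E_1)\bigr]\ge\frac3{16}.
\end{equation}
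For any fixed $E_1$ and $E_2$, we have $g_i(E_0)\ne g_i(E_1)$ with probability at least $1/2$, while $E_0$ meets $E_1\cup E_2$ with probability at most $1/4$. Together with~\eqref{eq:forward}, this shows that with probability at least $\frac3{16}\cdot\frac14=\frac3{64}$ the three sets are pairwise disjoint and
\begin{equation}\label{eq:both}
    g_i(E_0)\ne g_i(E_1)
    \qquad\text{and}\qquad
    g_i(E_1)\ne h_i(E_1,E_2).
\end{equation}
The probability of~\eqref{eq:both} conditioned on pairwise disjointness is therefore at least $3/64$. Under this conditioning, $(E_0,E_1,E_2)$ has the law of $(A_0,A_1,A_2)$, and~\eqref{eq:both} becomes the event in the claim. Summing over the unsettled workers and averaging over $x_{m+1},\ldots,x_w$ finishes the proof.
\end{proof}

We now combine all block lengths. Split the cyclic sequence $(\phi_i(W_j))_j$ into maximal runs of equal values, and let $L_{i,j}$ be the length of the run containing $j$. If the sequence is constant, set $L_{i,j}=\infty$. The number of indices $j$ with $\phi_i(W_j)\ne\phi_i(W_{j+1})$ equals $\sum_j1/L_{i,j}$. By shift invariance,
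\begin{equation}\label{eq:runs}
    \Pr\bigl[\phi_i(W_0)\ne\phi_i(W_1)\bigr]=\E\bigl[1/L_{i,0}\bigr].
\end{equation}
The event in Claim~\ref{clm:blocks} implies $L_{i,m}\le2m-1$, and $L_{i,m}$ has the same law as $L_{i,0}$. Thus, for $u<m\le M$,
\begin{equation}\label{eq:short}
    \sum_i\Pr[L_{i,0}\le2m-1]\ge\frac3{64}(m-u).
\end{equation}
Finally, for every $L\ge1$, a telescoping sum gives
\[
    \frac1L
    \ge\sum_{m:\,2m-1\ge L}\Bigl(\frac1{2m-1}-\frac1{2m+1}\Bigr)
    \ge\sum_{m:\,2m-1\ge L}\frac1{2m^2}.
\]
Apply this with $L=L_{i,0}$, take expectations, and sum over $i$. The theorem follows from~\eqref{eq:runs} and~\eqref{eq:short}.
\end{proof}

The $\log^*t$ term comes from the Ramsey argument of~\cite{BKPTW}. We include a quantitative version, based on the standard bound for shift graphs.

\begin{lemma}\label{lem:ramsey}
If $1\le a\le w$ and $t>w+\tw_a(w^a)$, then $s(w,t)\ge a$.
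\end{lemma}

\begin{proof}
We first show that if the $a$-subsets of $[N]$ are $q$-colored with no monochromatic monotone path of length $2$, then $N\le\tw_a(q)$. This is clear for $a=1$. For $a\ge2$, give each $(a-1)$-set the set of colors of its extensions by a larger vertex. If $v_1<\cdots<v_a$, the color of $\{v_1,\ldots,v_a\}$ belongs to the set given to $\{v_1,\ldots,v_{a-1}\}$ but not to the set given to $\{v_2,\ldots,v_a\}$. By induction, $N\le\tw_{a-1}(2^q)=\tw_a(q)$.

Now fix an assignment and a set $F$ of $w-a$ tasks. Color each $a$-set $\{v_1<\cdots<v_a\}$ of the other tasks by the tuple of workers serving $v_1,\ldots,v_a$ when the demand is $F\cup\{v_1,\ldots,v_a\}$. There are at most $w^a$ colors, so some monotone path $v_1<\cdots<v_{a+1}$ of length $2$ is monochromatic. When $v_1$ is replaced by $v_{a+1}$, the worker serving $v_j$ moves to $v_{j+1}$ for every $j\in[a]$.
\end{proof}

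\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Apply Theorem~\ref{thm:average} with $u=0$. Since $t\ge2w$, we have $M+1\ge\sqrt{w/8}$, and hence
\[
    s(w,t)\ge\frac3{128}\ln(M+1)\ge\frac3{256}\ln\frac w8.
\]
As $s(w,t)\ge1$, this gives $s(w,t)=\Omega(\log w)$.

Let $a=\min\{w,\log^*t-\log^*w-3\}$, and suppose that $a\ge1$. Since $w^a\le\tw_3(w)$, we have $w+\tw_a(w^a)\le\tw_{a+3}(w)$. The right-hand side is less than $t$, because
\[
    \log^*\tw_{a+3}(w)=\log^*w+a+2<\log^*t.
\]
Lemma~\ref{lem:ramsey} now gives $s(w,t)\ge a$, an inequality that is trivial if $a<1$. Therefore
\[
    \min\{w,\log^*t\}\le s(w,t)+\log^*w+3=O(s(w,t)),
\]
where the last step uses the first bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:storage}]
Once its random bits are fixed, the rule is an assignment with $u=\ve n\ge1$ spare workers. Here $M=\lfloor w/2\rfloor$, so $M+1\ge n/4$. Keeping only the terms with $m\ge2u$ in Theorem~\ref{thm:average}, we obtain the lower bound
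\[
    \frac3{256}\sum_{2u\le m\le M}\frac1m
    \ge\frac3{256}\ln\frac{M+1}{2u}
    \ge\frac3{256}\ln\frac1{8\ve}
\]
for a random adjacent pair. Average over the random bits, and choose a pair for which the expectation is largest.
\end{proof}

\section{Relabelings and sorting networks}\label{sec:relabel}

Berger, Kuszmaul, Polak, Tidor, and Wein~\cite{BKPTW} build their assignment in rounds, each of which passes only a unit change to the next. We use the same principle in the following form.

\begin{definition}
A \emph{$w$-relabeling from $X$ to $Y$ of cost $b$} is a family of injections $f_S:S\to Y$, one for each $S\subseteq X$ with $|S|\le w$, such that the following hold whenever $S\subset S'$ and $|S'|=|S|+1\le w$.
\begin{itemize}
\item[(R1)] $f_S(S)\subset f_{S'}(S')$.
\item[(R2)] $f_S$ and $f_{S'}$ disagree on at most $b$ elements of $S$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:compose}
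If $f$ is a $w$-relabeling from $X$ to $Y$ of cost $b$, and $g$ is one from $Y$ to $Z$ of cost $b'$, then the maps $g_{f_S(S)}\circ f_S$ form a $w$-relabeling from $X$ to $Z$ of cost $b+b'$.
\end{lemma}

\begin{proof}
Let $S\subset S'$ be as in the definition, and put $U=f_S(S)$ and $U'=f_{S'}(S')$. By (R1) for $f$, the set $U'$ is $U$ with one element added. Hence (R1) for $g$ gives (R1) for the composition. The final label of $x\in S$ can change only if $f_S(x)\ne f_{S'}(x)$, or if $g_U$ and $g_{U'}$ disagree at $f_S(x)$. Since $f_S$ is injective, there are at most $b+b'$ such $x$.
\end{proof}

A \emph{layer} on $[N]$ is a family of disjoint ordered pairs $(a,a')$ of elements of $[N]$. It acts on a vector in $\mathbb R^N$ by putting, for each pair, the smaller of the two entries in position $a$ and the larger in position $a'$.

\begin{theorem}[Ajtai--Koml\'os--Szemer\'edi~\cite{AKS}]\label{thm:AKS}
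There is an absolute constant $C_0$ such that for every $N\ge2$, some sequence of at most $C_0\log N$ layers sorts every vector in $\mathbb R^N$ into nondecreasing order.
\end{theorem}

\begin{lemma}\label{lem:sort}
For all $N\ge2$ and $w\ge1$, there is a $w$-relabeling $f$ from $[N]$ to $[N]$ of cost at most $C_0\log N$ such that $f_S(S)=\{1,\ldots,|S|\}$ for every $S$.
\end{lemma}

\begin{proof}
Given one layer and a set $S$, send $a'$ to $a$ for every pair $(a,a')$ of the layer with $a'\in S$ and $a\notin S$, and fix all other elements of $S$. This map is injective. Its image meets a pair in $\emptyset$, $\{a\}$, or $\{a,a'\}$, according as $S$ contains zero, one, or two elements of the pair, so (R1) holds. A new element can change only the label of its partner. Thus each layer defines a relabeling of cost $1$.

Encode $S$ by the vector that is $0$ on $S$ and $1$ elsewhere. Passing from $S$ to its image is then exactly the action of the layer. The lemma follows by composing the layers of Theorem~\ref{thm:AKS} and applying Lemma~\ref{lem:compose}.
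\end{proof}

\section{The stepping-up lemma}\label{sec:step}

The next theorem passes from a cube to small sets of its coordinates, at a cost that does not depend on the dimension.

\begin{theorem}\label{thm:step}
For every integer $d\ge0$ and every finite set $I$ of integers, there is a $(2^{d+1}-1)$-relabeling from $\{0,1\}^I$ to $\binom I{\le d}$ of cost $d$.
\end{theorem}

\begin{proof}
We use induction on $d$. If $d=0$, the sets in question have at most one element, and we give that element the label $\emptyset$.

Let $d\ge1$. For each $i\in I$, let $g^i$ be a $(2^d-1)$-relabeling from $\{0,1\}^{I_i}$ to $\binom{I_i}{\le d-1}$ of cost $d-1$. Let $S\subseteq\{0,1\}^I$ satisfy $1\le|S|\le2^{d+1}-1$. Proposition~\ref{prop:classes} gives $|B_i(S)|\le2^d-1$, so $g^i$ is defined on $B_i(S)$. Set
\[
    f_S(\min S)=\emptyset,
    \qquad
    f_S(x)=\{i\}\cup g^i_{B_i(S)}\bigl(x|_{I_i}\bigr)
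    \quad\text{for }x\in S_i.
\]
Every label has at most $d$ elements. A nonempty label determines $i$, which is its least element. It then determines $x|_{I_i}$, since $g^i_{B_i(S)}$ is injective, and hence $x$, by Proposition~\ref{prop:classes}. So $f_S$ is injective, and its image is
\begin{equation}\label{eq:image}
    f_S(S)=\{\emptyset\}\cup\bigcup_{i\in I}
    \Bigl\{\{i\}\cup J:J\in g^i_{B_i(S)}\bigl(B_i(S)\bigr)\Bigr\}.
\end{equation}

It remains to check (R1) and (R2) for $S'=S\cup\{z\}$, where $z\notin S$ and $|S'|\le2^{d+1}-1$. Both are trivial if $S$ is empty, so assume that it is not. We have $B_i(S)\subseteq B_i(S')$ for every $i$, and by Proposition~\ref{prop:classes} the sum of the sizes of these sets increases by exactly one. Hence there is an index $i_0$ such that $B_{i_0}$ gains one element and every other $B_i$ is unchanged. Property (R1) now follows from~\eqref{eq:image} and from (R1) for $g^{i_0}$.

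For (R2), let $x\in S$ be any element other than the successor of $z$ in $S'$. Either $x$ is the minimum of both $S$ and $S'$, in which case it keeps the label $\emptyset$, or it has the same predecessor in both. In the latter case $x\in S_i\cap S'_i$ for some $i$. Its label changes only if $i=i_0$ and the maps $g^{i_0}_{B_{i_0}(S)}$ and $g^{i_0}_{B_{i_0}(S')}$ disagree at $x|_{I_{i_0}}$. There are at most $d-1$ such restrictions, and each comes from a single element of $S_{i_0}$. Including the successor of $z$, at most $d$ elements of $S$ change their labels.
\end{proof}

\begin{remark}
If the $\delta$-sequence of $S$ is monotone, then each class has at most one element, and the label of $x\ne\min S$ is just $\{\delta(x^-,x)\}$. This is the classical stepping-up map, which also underlies the color reduction of Cole and Vishkin~\cite{CV}. Replacing a family of $w$ vectors by $w$ sets of size at most $\log w$ is familiar from the down-shifting of Alon~\cite{Alon} and Frankl~\cite{Frankl} and from order shattering~\cite{ARS}. The additional feature we need is the stability property (R2).
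\end{remark}

\section{Proof of the upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $d=\lfloor\log w\rfloor$. Then $w\le2^{d+1}-1$ and $d\ge\frac12\log w$. For real $y\ge2$, call a set \emph{$y$-small} if it has at most $2^{kd}$ elements for some positive integer $k\le4y$.

\begin{claim}\label{clm:shrink}
Every $y$-small set has a $w$-relabeling of cost $d$ to a $y'$-small set, where $y'=\max\{2,\log y\}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:shrink}]
Identify the set with a subset of $\{0,1\}^{kd}$ and apply Theorem~\ref{thm:step}. The number of possible labels is at most
\[
    \sum_{j\le d}\binom{kd}j\le(ek)^d\le2^{k'd},
    \qquad\text{where }k'=\lceil\log(ek)\rceil.
\]
Since $k\le4y$ and $y'\ge2$, we have $k'\le\log y+5\le y'+5\le4y'$.
\end{proof}

Let $X=[t]\times[w]$. This set is $\kappa$-small, because
\[
    \lceil\log(wt)/d\rceil\le2(1+\kappa)+1\le4\kappa.
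\]
After $\log^*\kappa$ applications of Claim~\ref{clm:shrink} we reach a $2$-small set, which has at most $2^{8d}\le w^8$ elements. We identify it with a subset of $[w^8]$ and apply Lemma~\ref{lem:sort}. By Lemma~\ref{lem:compose}, the composition of all these steps is a $w$-relabeling $f$ of $X$ of cost at most
\[
    b=d\log^*\kappa+8C_0\log w,
\]
and it maps every $w$-subset of $X$ bijectively onto $[w]$.

For a multiset $T$ of $w$ tasks, let $S(T)\subseteq X$ consist of the pairs $(v,j)$ such that $v$ has multiplicity at least $j$ in $T$. For each $(v,j)\in S(T)$, assign the task $v$ to worker $f_{S(T)}(v,j)$. This defines an assignment.

If $T$ and $T'$ are distinct and adjacent, then $S_0=S(T)\cap S(T')$ has $w-1$ elements. Each of $f_{S(T)}$ and $f_{S(T')}$ disagrees with $f_{S_0}$ on at most $b$ of them. At least $w-1-2b$ workers therefore keep their tasks, and
\[
    s(w,t)\le2b+1=O(\log w\cdot\log^*\kappa).\qedhere
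\]
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} gives the order of $s(w,t)$ for $2w\le t\le w^{O(1)}$. Beyond this range, our lower bound is essentially the sum of $\log w$ and $\log^*t$, whereas our upper bound is essentially their product. We do not know which is closer to the truth.

\begin{problem}
Is $s(w,t)=O(\log w+\log^*t)$?
\end{problem}

A negative answer might come from applying Lemma~\ref{lem:ramsey} to blocks of many lengths on the same path, as we did with Claim~\ref{clm:blocks}. The difficulty is that the tower heights required for the different block lengths add up in the direct argument.

The case of few tasks also remains open. For $t\le w$, Theorem~\ref{thm:main}(ii) gives $s(w,t)=O(\log w)$, and the bound $t-1$ is always available. Our count of settled workers relies on each task having a single worker, so it gives no matching lower bound when multiplicities are large.

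\section*{Declaration on the use of generative AI}

This paper, including its proofs, was produced by an AI system.

\end{document}
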